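\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathsf I}
\newcommand{\D}{\mathsf D}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1.} (#2)}

\title[Three-weighted GN inequalities]{Three-weighted Gagliardo--Nirenberg inequalities via isoperimetry: improved and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Gagliardo--Nirenberg inequalities with three weights under an isoperimetric condition, which is weaker than the joint concavity condition of Balogh, Don and Krist\'aly. Our constant is always at least as good as theirs. On cones containing no line it is strictly better unless the weights are proportional, so their rigidity theorem holds without assuming that an extremal exists. Moreover, on every proper convex cone we exhibit triples of pairwise non-proportional weights for which our constant is sharp, and we find all the extremals.
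\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The sharp Gagliardo--Nirenberg inequalities of del Pino and Dolbeault \cite{DD} received a mass transport proof in Cordero-Erausquin, Nazaret and Villani \cite{CNV}. They extend to convex cones with one concave homogeneous weight, see Nguyen \cite{Ng} and Lam \cite{Lam}; the corresponding isoperimetric inequality is due to Cabr\'e, Ros-Oton and Serra \cite{CRS}. After the two-weighted Sobolev inequality of \cite{BGK}, Balogh, Don and Krist\'aly \cite{BDK} treated three different weights.

To recall their result, let $n\ge2$, $1<p<\infty$, $p'=p/(p-1)$, $1\ne\gamma>1/p'$, and
\[
\alpha=\frac1{p(\gamma-1)+1},\quad q=\alpha p,\quad r=\alpha p\gamma,\quad
\sigma=\omega_1^{1/p'}\omega_2^{1/p},\quad \nu=(\sigma\omega_1^{-\gamma})^{\frac1{1-\gamma}}.
\]
By the \emph{assumptions of \cite{BDK}} we mean the following. The weights $\omega_1,\omega_2,\omega_3$ are positive, $\mathcal C^1$ and homogeneous of degrees $\tau_i>-n$ on an open convex cone $E\subseteq\R^n$. One has $\gamma>1-1/n$, and for some $K\in\R$ and $C_0>0$,
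\begin{equation}\tag{C}
\Big(\frac1{1-\gamma}-n\Big)\Big(\frac{\nu(y)}{\nu(x)}\Big)^{\frac{1-\gamma}{1-n(1-\gamma)}}
\le\Big(\frac1{1-\gamma}+K\Big)\frac{\omega_3(x)}{\sigma(x)}+C_0\frac{\nabla\sigma(x)\cdot y}{\sigma(x)},\quad x,y\in E.
\end{equation}
Finally, with $L=n+\tau_3-\gamma(n+\tau_1)$, $M=p+(n+\tau_1)/\alpha-(n+\tau_2)$ and $K_*=1+K(1-\gamma)$, either $\gamma<1$, $L>0$, $M\ge0$, or $\gamma>1$, $L<0$, $K_*>0$. The inequalities of \cite[Theorems 1.1 \& 1.3]{BDK} can both be written as
\begin{equation}\label{GN}
\mathsf S\Big(\int_E|u|^q\omega_1\Big)^{\frac\gamma\ell-\frac1{p'}}\Big(\int_E|u|^r\omega_3\Big)^{1-\frac1\ell}\le\Big(\int_E|\nabla u|^p\omega_2\Big)^{\frac1p}.
\end{equation}
Here $\ell=1-M/p$, and $\mathsf S$ is $\mathsf S_0:=\mathsf C_j^{-1/\theta_j}$ in their notation ($j=1$ if $\gamma<1$, $j=2$ if $\gamma>1$). A larger $\mathsf S$ means a stronger inequality.

The constant $\mathsf S_0$ is sharp for equal weights. Conversely, for $\gamma<1$, \cite[Theorem 1.2]{BDK} shows that the weights are proportional if equality is attained with $\mathsf S_0$ and an auxiliary infimum is achieved. Pagliarin and Simonov \cite{PS} recently computed this infimum and removed the second hypothesis, keeping the first. These results do not say whether $\mathsf S_0$ can be improved for different weights, nor do they give a sharp inequality for such weights. We address both questions.

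Let $E$ be a connected open set and $\omega_1,\omega_2$ positive continuous weights with $\int_E\omega_1=\infty$. Let $\omega_3\in L^1_{\rm loc}(E)$, with $\omega_3\ge0$ if $\gamma<1$. Fix $\ell\le1$ such that $Q:=\ell/(1-\gamma)>0$. We write $\omega(S)=\int_S\omega$ and $P(S)=\int_{E\cap\partial^*S}\sigma\,d\mathcal H^{n-1}$ for the weighted relative perimeter.

\medskip
\noindent{\sc Main Condition}: \textit{There is $\I>0$ such that
\begin{equation}\tag{I}
\I\;\omega_1(S)^{\frac\gamma\ell}\,\omega_3(S)^{1-\frac1\ell}\le P(S)
\end{equation}
for every $S\subset E$ of locally finite perimeter with $0<\omega_1(S)<\infty$ and $\omega_3^-(S)<\infty$.}

\medskip
From now on $\I$ denotes the best constant, and $S$ is called \emph{isoperimetric} if (I) is an equality with $P(S)<\infty$. In (I) and \eqref{GN} the integral of $\omega_3$ is replaced by its positive part, and that factor is omitted if $\ell=1$. A function $0\ne u\in W^{1,1}_{\rm loc}(E)$ is \emph{admissible} if $|u|^q\omega_1$, $|\nabla u|^p\omega_2$ and $|u|^r\omega_3^-$ are integrable. The symbol $\pm$ in the profiles below is the sign of $1-\gamma$. Put
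\begin{equation}\label{D}
\D=\frac1r\Big(\frac{\gamma p'}{\gamma p'-\ell}\Big)^{\frac1\ell}\Big(\frac{\gamma p'-\ell}{|\ell|}\Big)^{\frac1{p'}}Z^{\frac1Q},\qquad
Z=\int_0^\infty(1\pm s^{p'/Q})_+^{\frac1{\gamma-1}}ds.
\end{equation}
The number $Z$ is a Beta integral. Our first result needs neither concavity nor homogeneity.

\begin{theorem}\label{T1}
If $0<\I<\infty$, then \eqref{GN} holds with $\mathsf S=\I\D$ for every admissible $u$. Equality holds if and only if $|u|=A(1\pm\varrho^{p'})_+^{1/(1-\alpha)}$, where $A>0$ and $\varrho\ge0$ satisfies:
\begin{itemize}
\item[(i)] $|\nabla\varrho|^p\omega_2/\omega_1$ is constant a.e.\ on $\{u\ne0\}$;
\item[(ii)] for some $c_0>0$ and a.e.\ $R>0$ (with $R<1$ if $\gamma>1$), the set $\{\varrho<R\}$ is isoperimetric and has $\omega_1$-measure $c_0R^Q$.
\end{itemize}
\end{theorem}

This contains the inequalities of \cite{BDK} and improves their constant.

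\begin{theorem}\label{T2}
Under the assumptions of \cite{BDK}, with $\ell=1-M/p$, one has $\I\D\ge\mathsf S_0$. Suppose also that the weights are invariant under translations along the lines contained in $\overline E$, if there are any. Then $\I\D>\mathsf S_0$, unless $\omega_1$, $\omega_2$ and (when $\ell\ne1$) $\omega_3$ are proportional.
\end{theorem}

Thus $\mathsf S_0$ can be optimal only for proportional weights. No extremal is assumed to exist, and $\gamma>1$ is allowed. The invariance holds for the monomial weights of \cite[Example 5.1]{BDK}, and it cannot be dropped (Remark \ref{line}).

In contrast, $\I\D$ is sharp for many different weights. Let $E\ne\R^n$ be an open convex cone and $\omega_1,\omega_2$ smooth positive homogeneous weights, with $\omega_1$ bounded on bounded sets. Put
\[
f=(\omega_2/\omega_1)^{1/p},\qquad g=f^{-2}|dx|^2,\qquad dm=\omega_1dx=e^{W}d{\rm vol}_g .
\]
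We say that the pair satisfies \emph{condition} (R) if:
\begin{itemize}
\item[(R1)] $f$ is concave, has degree $c\in(0,1)$, and tends to $0$ at $\partial E$;
\item[(R2)] ${\rm Ric}_g-{\rm Hess}_gW-\frac{dW\otimes dW}{N-n}\ge0$ for some $N\in(n,\infty)$.
\end{itemize}
Here (R2) is the condition $CD(0,N)$, which for $f=1$ is the one-weighted concavity assumption. Let $d$ be the $g$-distance from the vertex, and set
\[
\Theta=\frac{\dv(\omega_1f^2d\,\nabla d)}{\omega_1},\qquad Q=\frac{n+\tau_1}{1-c},\qquad \mathsf v=\omega_1(\{d<1\}).
\]

\begin{theorem}\label{T3}
Assume {\rm(R)}. Then $\Theta\in L^\infty_{\rm loc}(E)$ is $0$-homogeneous, $\Theta\le N$, and $Q<N$. Let $\gamma\ge1-1/N$, $\ell=Q(1-\gamma)$ and
\[
\omega_3=\frac{1-(1-\gamma)\Theta}{1-(1-\gamma)Q}\,\omega_1 .
\]
Then no two of $\omega_1,\omega_2,\omega_3$ are proportional, and the optimal constant in \eqref{GN} is
\[
\mathsf S=\I\D=Q\,\mathsf v^{1/Q}\,\D .
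\]
The extremals are exactly the functions $A(1\pm\lambda d^{p'})_+^{1/(1-\alpha)}$ with $A\ne0$ and $\lambda>0$.
\end{theorem}

The weight $\omega_3$ is positive if $1-1/N<\gamma<1$; it may change sign if $\gamma>1$. Pairs satisfying (R) exist on every proper convex cone and include monomials. The resulting triples do not satisfy the assumptions of \cite{BDK}, because $\ell\ne1$ and $\tau_3\ne\tau_1/p'+\tau_2/p$ (see Lemma \ref{L1}). Sharp inequalities with different \emph{radial} power weights are known from the Caffarelli--Kohn--Nirenberg theory, see \cite{DELM,FLZ}. There the ratios of the weights are radial, which (R1) excludes. We do not determine the optimal constant for every triple, and we do not claim that (R) is necessary for sharpness.

Several ideas are borrowed. Theorem \ref{T1} combines Maz'ya's passage from sets to functions \cite{Mz} with the transport argument of \cite{CNV,AGK}; for $\omega_3=\omega_1$ the inequality also follows from symmetrization, cf.\ \cite{BK}. The bound $\I\D\ge\mathsf S_0$ is the argument of \cite{BDK} applied to characteristic functions, as in \cite{FMP}. Theorem \ref{T3} uses the ABP method of \cite{CRS} in the Riemannian form of Brendle \cite{Br} and Johne \cite{Jo}.

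Sections \ref{s2}, \ref{s3} and \ref{s4} prove the three theorems in turn. Section \ref{s5} contains examples and a log-Sobolev inequality. Standard facts on sets of finite perimeter are taken from \cite{Mg}.

\section{From isoperimetry to interpolation: proof of Theorem \ref{T1}}\label{s2}

Let $G(s)=Z^{-1}(1\pm s^{p'/Q})_+^{1/(\gamma-1)}$, a probability density on $(0,\infty)$. Since $\gamma p'>\ell$, an integration by parts gives
\[
\int G^\gamma=\frac{\gamma p'}{\gamma p'-\ell}Z^{1-\gamma},\qquad \int s^{p'/Q}G=\frac{|\ell|}{\gamma p'-\ell}.
\]
Therefore
\begin{equation}\label{DG}
r\D=\Big(\int G^\gamma\Big)^{1/\ell}\Big(\int s^{p'/Q}G\Big)^{-1/p'}.
\end{equation}

Since $(r-1)p'=q$, inequality \eqref{GN} is homogeneous in $u$, and we may assume $\int|u|^q\omega_1=1$. Let $S_t=\{|u|^r>t\}$, $\mu(t)=\omega_1(S_t)$ and $s_0=\omega_1(\{u\ne0\})$. Integrals in $t$ are taken over $\{t>0:\mu(t)>0\}$. We have $\mu(t)<s_0$; otherwise $\min\{|u|,t^{1/r}\}$ would take at most two values and hence be constant, which is impossible as $\omega_1(E)=\infty$.

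Let $F$ be the decreasing rearrangement of $|u|^q$ with respect to $\omega_1dx$, so that $F^\gamma(s)>t$ exactly when $s<\mu(t)$. Define $T$ on $[0,s_0)$ by $\int_0^{T(s)}G=\int_0^sF$. Then $G(T)T'=F$. Put
\[
R(t)=T(\mu(t))^{1/Q},\qquad X=\int R^\ell\mu^\gamma\,dt,\qquad Y=\int R(t)P(S_t)\,dt .
\]

\step1{Estimate of $X$} If $\gamma<1$, Jensen's inequality gives $T(s)^{1-\gamma}s^\gamma\ge\int_0^s(T')^{1-\gamma}$. Hence
\[
X\ge\int dt\int_0^{\mu(t)}(T')^{1-\gamma}ds=\int_0^{s_0}F^\gamma(T')^{1-\gamma}ds=\int G^\gamma .
\]
If $\gamma>1$, these inequalities are reversed and $\ell<0$. In both cases $X^{1/\ell}\ge(\int G^\gamma)^{1/\ell}$.

\step2{Estimate of $Y$} By the co-area formula and H\"older's inequality,
\[
Y=r\int_{\{u\ne0\}}R(|u|^r)|u|^{r-1}|\nabla u|\sigma
\le r\Big(\int|\nabla u|^p\omega_2\Big)^{\frac1p}\Big(\int_{\{u\ne0\}} R(|u|^r)^{p'}|u|^q\omega_1\Big)^{\frac1{p'}}.
\]
Since $\mu(F^\gamma(s))\le s$, the last integral is at most $\int T^{p'/Q}F=\int s^{p'/Q}G$.

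\step3{Use of (I)} Multiplying (I) for $S_t$ by $R(t)$ gives
\[
\I\,(R^\ell\mu^\gamma)^{1/\ell}\,\omega_3(S_t)_+^{1-1/\ell}\le R(t)P(S_t).
\]
Because $1/\ell\notin(0,1)$, the $1$-homogeneous function $(a,b)\mapsto a^{1/\ell}b_+^{1-1/\ell}$ is convex. Also $\int\omega_3(S_t)dt=\int|u|^r\omega_3$. Integrating in $t$, we obtain
\[
\I\,X^{1/\ell}\Big(\int|u|^r\omega_3\Big)_+^{1-1/\ell}\le Y .
\]
Together with Steps 1 and 2 and \eqref{DG}, this proves \eqref{GN}.

\step4{Equality} Equality in Step 1 means that $T$ is linear. As $q(\gamma-1)=1-\alpha$, this says that $|u|$ has the stated form, with $\varrho=R(|u|^r)$ and $\omega_1(\{\varrho<R\})=c_0R^Q$. Equality in Step 2 then means that $|\nabla u|^p\omega_2$ is a multiple of $\varrho^{p'}|u|^q\omega_1$, which is (i). Equality in Step 3 requires a.e.\ $S_t$ to be isoperimetric.

Conversely, (i), (ii) and the co-area formula show that $P(\{\varrho<R\})$ is a multiple of $R^{Q-1}$. If $\ell\ne1$, equality in (I) then makes $\omega_3(\{\varrho<R\})$ a multiple of $R^Q$. So the functions of $t$ in Step 3 are proportional, and all the steps are equalities. \hfill$\square$

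\section{Strict improvement under joint concavity: proof of Theorem \ref{T2}}\label{s3}

We work under the assumptions of \cite{BDK}. Let $B_s$ denote Euclidean balls centered at $0$. Put $\K=E\cap B_1$, $V=\nu(\K)$ and $\tau_\sigma=\tau_1/p'+\tau_2/p$. Then $\ell=n+\tau_\sigma-\gamma(n+\tau_1)$, and $\nu$ has degree $Q-n$. By \cite[Section 2]{BDK}, condition (C) implies $\nabla\sigma(x)\cdot y\ge0$ for $x,y\in E$. Thus $\sigma$ is nondecreasing in the directions of $\overline E$, it is bounded on bounded sets, and $\tau_\sigma\ge0$.

\begin{lemma}\label{L1}
Either $\ell=1$ and {\rm(C)} holds with $K_*=0$, or $\ell=L\neq1$, $K_*>0$ and $\tau_3=\tau_\sigma$. Moreover $V<\infty$ and $\mathsf S_0=\I_0\D$, where
\[
\I_0=Q\,C_0^{\frac nQ-1}V^{\frac1Q}\Big(\frac{1-\ell}{K_*}\Big)^{\frac1\ell-1}
\]
and the last factor is $1$ if $\ell=1$.
\end{lemma}

\begin{proof}
For $\gamma>1$, the identity $\tau_3=\tau_\sigma$ is part of \cite[Theorem 1.3]{BDK}. Let $\gamma<1$. If $\ell=1$, the left side of (C) has degree $1$ in $y$, and dilating $y$ removes the $\omega_3$-term. If $\ell<1$, this degree is less than $1$. Letting $y\to0$ shows that (C) cannot hold without that term, so $K_*>0$. Dilating $x$ and $y$ together then gives $\tau_3=\tau_\sigma$. In all cases, (C) at a fixed $x$ bounds $\nu$ near the vertex, so $V<\infty$.

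In the formulas for $\mathsf C_j$ in \cite{BDK} we may take $L+M/p=1$; indeed, when $M=0$ they do not depend on $L$. Writing their test density as $H\nu/\omega_1$, we get
\[
\mathsf S_0=\frac{\I_0}{rV^{1/Q}}\sup\Big\{\Big(\int_E H^\gamma\nu\Big)^{\frac1\ell}\Big(\int_E H|y|^{p'}\nu\Big)^{-\frac1{p'}}:\ H\ge0,\ \int_E H\nu=1\Big\}.
\]
The supremum is attained at $H_0=G(V|y|^Q)$, as shown in \cite{PS}. To see this, dilate $H$ so that it has the same $p'$-moment as $H_0$, and integrate the tangent inequality at $H_0$ for the concave function $s^\gamma/(1-\gamma)$. By \eqref{DG}, the supremum equals $rV^{1/Q}\D$.
\end{proof}

In (I) it suffices to consider \emph{bounded} sets. Indeed, let $\omega_1(S)$ and $P(S)$ be finite. On a.e.\ ray, $1_S$ has finitely many jumps outside $B_1$ and eventually vanishes. Radial projection therefore gives $P(S\cap B_s)\le P(S)$ for a.e.\ $s$, and we let $s\to\infty$.

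Let $S$ be bounded, with $0<\omega_1(S)<\infty$ and $P(S)<\infty$. Put $\rho=1_S\omega_1/\omega_1(S)$ and $\bar\nu=\nu/V$. By the theorems of Brenier and McCann \cite[Chapters 2 \& 4]{V1}, there is a convex function $\phi$ on $\R^n$ such that $T=\nabla\phi$ takes values in $\overline\K$ and transports $\rho$ to $1_\K\bar\nu$. Its inverse is $\Psi=\nabla\phi^*$, and a.e.\ on $S$,
\[
\bar\nu(T)\lambda^n=\rho,\qquad \lambda:=(\det D_A^2\phi)^{1/n}.
\]
Here $D^2_A\phi$ is the Alexandrov Hessian. We write $\dv_A$ for the divergence computed from it by the chain rule.

\begin{lemma}\label{L2}
For $\eta\in C^1_c(\K)$ there is $\varepsilon_0>0$, depending only on $\eta$ and $\K$, with the following property. If $|\varepsilon|\le\varepsilon_0$, $|e|=1$, $\chi\in C^1(\R^n)$ and $|\chi|\le1$, then
\[
\int_S\dv_A\big(\sigma\,[T+\varepsilon\chi\,\eta(T)e]\big)\le P(S).
\]
\end{lemma}

\begin{proof}
Mollify $\phi$ and denote the resulting field in brackets by $X$. For small $\varepsilon_0$ it takes values in $\overline\K$, so $\nabla\sigma\cdot X\ge0$. By convexity, $\dv X\ge-\varepsilon_0\|\eta\|_\infty|\nabla\chi|$. The cut-off $\vartheta_j=\min\{(j\operatorname{dist}(x,\partial E)-1)_+,1\}$ satisfies $\nabla\vartheta_j\cdot X\ge0$. The Gauss--Green formula thus gives $\int_S\vartheta_j\dv(\sigma X)\le P(S)$. Apply Fatou's lemma, first in $j$ and then in the mollification parameter.
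\end{proof}

\noindent\textbf{Proof of $\I\ge\I_0$.} Combining (C) with Young's inequality \cite[Lemma 2.1]{BDK}, we get for $x,y\in E$ and $t>0$
\begin{equation}\label{pt}
\frac{(C_0^nt^n\nu(y))^{1-\gamma}\omega_1(x)^\gamma-K_*\omega_3(x)}{1-\gamma}\le C_0\big(\nabla\sigma(x)\cdot y+nt\sigma(x)\big).
\end{equation}
Take $y=RT(x)$ and $t=R\lambda(x)$ with $R>0$, and set $\Lambda=(C_0^nV)^{1-\gamma}R^\ell\omega_1(S)^\gamma$. Since $n\lambda\le\tr D_A^2\phi$, Lemma \ref{L2} yields
\[
\frac{\Lambda-K_*\omega_3(S)}{1-\gamma}\le C_0R\int_S\dv_A(\sigma T)\le C_0RP(S).
\]
For $\gamma>1$ this shows $\omega_3(S)<\infty$. For $\gamma<1$ and $\ell\ne1$ we may assume it. Choose $R$ so that $(1-\ell)\Lambda=K_*\omega_3(S)$; any $R$ will do if $\ell=1$. With $b=C_0R/\Lambda$ we obtain
\begin{equation}\label{b}
Q\le b\int_S\dv_A(\sigma T)\le bP(S)=\frac Q{\I_0}\,\frac{P(S)}{\omega_1(S)^{\gamma/\ell}\omega_3(S)^{1-1/\ell}} .
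\end{equation}
Hence $\I\ge\I_0$. \hfill$\square$

\medskip
\noindent\textbf{Proof of the strict inequality.} Suppose that $\I=\I_0$, and take bounded sets $S_k$ with $b_kP(S_k)\to Q$. Put $w_k=b_k\sigma1_{S_k}$. If $\ell\ne1$, put also $\pi_k=1_{S_k}\omega_3/\omega_3(S_k)$; terms containing $\pi_k$ are absent if $\ell=1$. We pass to subsequences freely.

\step1{An approximate integration by parts} By \eqref{pt}, the function
\[
\Gamma_k=\frac{(1-\ell)\pi_k-\rho_k}{1-\gamma}+w_k(\nabla\log\sigma\cdot T_k+n\lambda_k)
\]
is nonnegative. By \eqref{b}, both $\Gamma_k$ and $w_k(\tr D_A^2\phi_k-n\lambda_k)$ tend to $0$ in $L^1$. Evaluating \eqref{pt} at $y=R_k(T_k+h)$ and $t=R_k\lambda_k(1+s)$ gives
\[
\frac{\rho_k}{1-\gamma}\Big[\Big((1+s)^n\frac{\nu(T_k+h)}{\nu(T_k)}\Big)^{1-\gamma}-1\Big]\le\Gamma_k+w_k(\nabla\log\sigma\cdot h+n\lambda_ks).
\]
We use in turn $(h,s)=(0,s)$, $(sT_k,s)$ and $(h,0)$, with $s$ of either sign and $h$ in any direction. Letting $k\to\infty$ and then $s,h\to0$, we find that the functions
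\begin{equation}\label{small}
w_k\lambda_k-\rho_k,\qquad \pi_k-\rho_k,\qquad 1_{\{T_k\in\K'\}}\big(w_k\nabla\log\sigma-\rho_k\nabla\log\nu(T_k)\big)
\end{equation}
tend to $0$ in $L^1$, for every compact $\K'\subset\K$. A positive matrix $H$ of determinant $\lambda^n$ satisfies $|H-\lambda I_n|\le\epsilon\lambda+C_\epsilon(\tr H-n\lambda)$ for every $\epsilon>0$. Hence also $w_kD_A^2\phi_k-\rho_kI_n\to0$ in $L^1$.

Now compare Lemma \ref{L2}, for $\varepsilon=\varepsilon_0$ and $\varepsilon=-\varepsilon_0$, with \eqref{b}. It follows that $b_k\int_{S_k}\dv_A(\sigma\chi\,\eta(T_k)e)\to0$ uniformly in $\chi$. Replace $\eta$ by $\eta/\bar\nu$, use the convergences above, and change variables. For every $\eta\in C_c^1(\K)$ we obtain
\begin{equation}\label{key}
\int w_k\,\frac\eta{\bar\nu}(T_k)\,\nabla\chi\,dx+\int_\K\chi(\Psi_k)\nabla\eta\,dy\longrightarrow0\qquad\text{uniformly in }\chi\in C^1,\ |\chi|\le1 .
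\end{equation}

\step2{The maps $\Psi_k$ are almost homotheties} Fix a closed ball $B\subset\K$ with center $y_0$. Subtract an affine function from $\phi_k^*$ and divide by a positive number, so that the resulting $\Phi_k$ satisfies $\Phi_k(y_0)=\min\Phi_k=0$ and $\max_B\Phi_k=1$.

We may assume that $\Phi_k$ converges in $[0,\infty]$ on a countable dense subset of $\K$. By convexity, there is an open convex set $U\subseteq\K$, containing the interior of $B$, on which $\Phi_k\to\Phi$ locally uniformly and $\nabla\Phi_k\to\nabla\Phi$ a.e. On $\K\setminus\overline U$ we have $\Phi_k\to\infty$, and so $|\nabla\Phi_k|\to\infty$.

Let $\xi$ be a unit vector and $e\perp\xi$. Apply \eqref{key} to functions of $x\cdot\xi$. For every bounded $\chi_0\in C^1(\R)$ this gives
\[
\int_\K\chi_0(\partial_\xi\Phi_k)\,\partial_e\eta\to0 .
\]
Take first $\chi_0(t)=e^{-t^2}$. By Fubini's theorem, for a.e.\ $\xi$ the functions $\chi_0(\partial_\xi\Phi_k)$ converge in $L^1$ to $1_U\chi_0(\partial_\xi\Phi)$. This limit depends only on $y\cdot\xi$, and therefore so does $1_U$. As this holds for a.e.\ $\xi$, we get $U=\K$.

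Taking now $\chi_0=\arctan$, we get $\partial_e\partial_\xi\Phi=0$ whenever $e\perp\xi$. Hence $\Phi=a|y-y_0|^2$, and $a>0$ by the normalization.

The quotient in \eqref{b} is dilation invariant. After dilating $S_k$, we thus have points $z_k$ such that
\[
\Psi_k-z_k\to{\rm id},\qquad T_k(z_k+\cdot)\to{\rm id}\qquad\text{locally uniformly in }\K .
\]
Since $\Psi_k$ takes values in $E$, we may take $z_k\in\overline E$. Translating $S_k$, we may also take $z_k$ orthogonal to $\overline E\cap-\overline E$. This is the only use of the invariance hypothesis.

\step3{Convergence of the weights} Let $\tilde S_k=S_k-z_k$ and $\sigma_k=b_k\sigma(z_k+\cdot)$. In \eqref{key} choose $\chi$ to be a nonconstant affine function on $z_k+B_{3/2}$. We find that $\sigma_k1_{\tilde S_k}\to\bar\nu$ weakly as measures on $\K$.

These functions are bounded in $BV_{\rm loc}(\K)$, by \eqref{small} and $b_kP(S_k)\to Q$. So they converge in $L^1_{\rm loc}(\K)$. Since $\bar\nu$ is positive and continuous, and $\sigma_k$ is nondecreasing along $E$, it follows that
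\begin{equation}\label{conv}
1_{\tilde S_k}\to1\ \text{ in }L^1(\K),\qquad \sigma_k\to\bar\nu\ \text{ locally uniformly in }\K .
\end{equation}

\step4{The vertex does not move} Let $P_k$ be the measure $\sigma_k\mathcal H^{n-1}$ on $\partial^*\tilde S_k\cap(E-z_k)$. Its mass tends to $Q$. Fix $s\in(\frac12,1)$. By \eqref{conv} and the boundedness of $\tilde S_k$, the ray in direction $\theta\in E\cap\mathbb S^{n-1}$ meets $\partial^*\tilde S_k$ outside $B_s$, except for a set of $\theta$ of measure $o(1)$. Radial projection and monotonicity give
\[
\liminf_k\int_{E\setminus B_s}|y|^{1-n}dP_k\ge\int_{E\cap\mathbb S^{n-1}}\bar\nu(s\theta)\,d\theta=Qs^{Q-n}.
\]
Letting $s\to1$, we conclude that
\begin{equation}\label{shell}
P_k(\R^n\setminus\Sigma)\to0,\qquad\text{where }\Sigma=\{y\in E:\tfrac12<|y|<2\}.
\end{equation}

Suppose that $\inf|z_k|>0$ and $z_k/|z_k|\to z$. Then $-z\notin\overline E$. Choose a small $t\le\frac12\inf|z_k|$, and then $y_1\in\K$ close to $0$, so that $y_*=2y_1-tz\notin\overline E$ and the convex set $C=(y_*+E)\cap B_{1/2}$ meets $\K$. The points
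\[
y_k=(1-t/|z_k|)(z_k+y_1)-z_k
\]
satisfy $\sigma_k(y_k)\ge2^{-\tau_\sigma}\sigma_k(y_1)$ by homogeneity, and $y_*-y_k\in E$ for large $k$. Hence $\sigma_k\ge c_1>0$ on $y_*+E$. By \eqref{conv}, \eqref{shell} and the Poincar\'e inequality on $C$, we get $1_{\tilde S_k}\to1$ in $L^1(C)$.

Since $n\ge2$, there are $e_0\in\partial E\setminus\{0\}$ and a linear function $\zeta\ge0$ on $E$ with $\zeta(e_0)=0>\zeta(y_*)$. The rays in direction $e_0$ starting in $C\cap\{\zeta<0\}$ stay in $(y_*+E)\setminus\overline E$, and they must leave the bounded set $\tilde S_k$. Projection along $e_0$ contradicts \eqref{shell}. Thus $z_k\to0$.

Now \eqref{conv} shows that $\sigma$ is proportional to $\nu$. Hence $\sigma$, $\omega_1$ and $\omega_2$ are proportional. If $\ell\ne1$, then by \eqref{small} suitable multiples of $\omega_3/\omega_1$ tend to $1$ in $\rho_k$-probability. Since $\rho_k\to1_\K\bar\nu$ weakly, the continuous homogeneous function $\omega_3/\omega_1$ is constant. \hfill$\square$

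\begin{remark}\label{line}
Suppose that $E\neq\R^n$ and that $\overline E$ contains a line $\R v$. Let $1-1/n<\gamma<1$ and $\omega_1=\omega_2=1$. Let $\omega_3\ge1$ be smooth, $0$-homogeneous, nonconstant, and equal to $1$ near $v$. Then (C) holds with $C_0=1$ and $K=-n$, and the sets $\K+tv$ with $t$ large show that $\I=\I_0$.
\end{remark}

\section{Sharpness with different weights: proof of Theorem \ref{T3}}\label{s4}

In this section gradients, lengths and unit normals $\mathbf n$ refer to $g$, unless stated otherwise, and $\Delta_m$ is the weighted Laplacian. Since $\sigma=f\omega_1$, the measure $dP=\sigma\,d\mathcal H^{n-1}$ is the weighted area of $(E,g,m)$. Also $\Theta=\Delta_m(d^2/2)$. We write $\B_R=\{d<R\}$.

\step1{Geometry of $g$} In Euclidean terms, the sectional curvature of the plane spanned by orthonormal vectors $e_1,e_2$ is $f(\partial_{11}f+\partial_{22}f)-|\nabla f|^2$. It is negative by (R1).

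The sets $C_t=\{f\ge t\}\subset E$ are closed and convex in $\R^n$. They are $g$-complete, because $f\le C|x|^c$. The Euclidean projection onto $C_t$ is $1$-Lipschitz and does not decrease $f$, so it does not increase $g$-lengths. Hence any two points of $C_t$ are joined within $C_t$ by a minimizing geodesic of $E$. By the Cartan--Hadamard theorem \cite[Theorem II.4.1]{BH}, every $C_t$ is CAT(0), and therefore so is $E$.

Consequently $\exp_x$ is a diffeomorphism from its domain onto $E$; let $\log_x$ be its inverse. The function $\frac12d_g(\cdot,y)^2$ is smooth, with gradient $-\log_xy$ and Hessian at least $g$. By (R2) and the Laplacian comparison theorem, its weighted Laplacian is at most $N$. This comparison, like the Jacobian estimate in Step 3, is a computation along a single geodesic and does not need completeness; see \cite[Chapter 14]{V2}. The Hessians of these functions are thus locally bounded, uniformly for $y$ in $g$-bounded sets.

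Rays have finite length near the vertex, and $d=\lim_{t\to0}d_g(\cdot,te)$ for any $e\in E$. By the above, the convergence holds in $C^1_{\rm loc}$, and
\[
d\in C^{1,1}_{\rm loc},\qquad |\nabla d|=1,\qquad \Theta\in L^\infty_{\rm loc},\qquad\Theta\le N .
\]
The function $d$ has degree $1-c$ and is bounded below by a positive multiple of the Euclidean $|x|^{1-c}$. Hence $\B_R$ is bounded, $m(\B_R)=\mathsf vR^Q$ and $P(\B_R)=Q\mathsf vR^{Q-1}$.

In a bounded region, the convex hypersurface $\{f=t\}$ has weighted area $O(t)$. The divergence theorem on $\B_R\cap\{f>t\}$ and monotone convergence therefore show that $\Theta\in L^1(\B_R,m)$, that no boundary term arises on $\partial E$, and that
\begin{equation}\label{mean}
\int_{\B_R}\Theta\,dm=Q\,m(\B_R).
\end{equation}

\step2{A strict comparison} Define
\[
X(x,y)=d(x)\nabla d(x)+\log_xy,\qquad \mathcal E(x,y)=d(y)^2-|X(x,y)|^2 .
\]
We claim that $\mathcal E\ge0$, and that
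\begin{equation}\label{strict}
\mathcal E(x,y_k)\to0\ \text{ and }\ \log_xy_k\to v\quad\Longrightarrow\quad v\text{ is parallel to }\nabla d(x).
\end{equation}
For $v=\log_xy$ and $v'=\log_xz$, consider $d_g(\exp_xsv,\exp_xtv')^2-|sv-tv'|^2$ on $[0,1]^2$. It is convex in each variable and vanishes to first order when that variable is $0$. So it is nonnegative and nondecreasing in both variables. Let $z$ tend to the vertex along a ray, so that $v'\to v_0:=-d(x)\nabla d(x)$. For small $t$ we get
\[
0\le d_g(\exp_xtv,\exp_xtv_0)^2-t^2|v-v_0|^2\le\mathcal E(x,y).
\]
The middle term equals $-\frac13t^4\sec(v,v_0)|v\wedge v_0|^2+O(t^5)$. Since the curvature is negative, the claim follows.

Next, $\iint_{\B_R\times\B_R}d_g^2\,dm\,dm$ is a multiple of $R^{2Q+2}$. Differentiating at $R=1$ and applying the divergence theorem in $x$, we obtain
\[
(Q+1)\iint_{\B_1\times\B_1}d_g^2=\iint_{\B_1\times\B_1}\big(\Theta(x)d_g^2-2\langle d\nabla d(x),\log_xy\rangle\big).
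\]
Equivalently, $\iint(Q-\Theta(x))d_g^2=\iint\mathcal E$, which is positive by \eqref{strict}. In view of \eqref{mean}, $\Theta$ is not constant and $Q<N$. Hence $\ell<1$, and $\omega_3$ is not proportional to $\omega_1$. Both have a different degree from $\omega_2$.

\step3{The ABP estimate} Fix $R>0$ and put $h(x,\mathbf n)=\sup_{y\in\B_R}\langle X(x,y),\mathbf n\rangle$. This function is continuous by Step 1, and $|h|\le R$ by Step 2. We show that if $0<m(S)<\infty$ and $P(S)<\infty$, then
\begin{equation}\label{abp}
N\,m(\B_R)^{\frac1N}m(S)^{1-\frac1N}\le\int_S(N-\Theta)\,dm+\int_{\partial^*S}h(x,\mathbf n)\,dP .
\end{equation}

First let $S\Subset E$ be smooth and connected. Choose a smooth function $\beta>h-\langle d\nabla d,\mathbf n\rangle$ on $\partial S$, and solve
\[
\Delta_m\psi=\kappa\ \text{ in }S,\qquad\partial_{\mathbf n}\psi=\beta\ \text{ on }\partial S,\qquad\text{where }\kappa\,m(S)=\int_{\partial S}\beta\,dP .
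\]
For $y\in\B_R$, the function $\psi+\frac12d_g(\cdot,y)^2$ has positive outer normal derivative on $\partial S$. So its minimum over $\overline S$ is attained at some $x\in S$, and $y=\exp_x\nabla\psi(x)$.

The geodesic from $x$ to $y$ minimizes the sum of $\psi$ at the initial point and the energy. By the second variation, the map $\exp(t\nabla\psi)$ is nonsingular at $x$ for $0\le t<1$, as in \cite[Section 2]{Br}. Its weighted Jacobian $j(t)$ satisfies $j(0)=1$ and $j'(0)=\kappa$, and $j^{1/N}$ is concave by (R2) \cite[Theorem 14.8]{V2}. Thus $j(1)^{1/N}\le1+\kappa/N$, and the area formula gives
\[
m(\B_R)^{1/N}\le(1+\kappa/N)\,m(S)^{1/N}.
\]
Letting $\beta$ tend to its lower bound and using the divergence theorem, we get \eqref{abp}.

Disconnected smooth sets follow by summation, since $s^{1-1/N}$ is subadditive. Arbitrary $S\Subset E$ follow by smooth approximation and Reshetnyak's continuity theorem. For general $S$, apply \eqref{abp} to $S\cap\{f>t\}\cap\B_s$. The new boundary on $\{f=t\}$ contributes $O(t)$. The new boundary on $\{d=s\}$ contributes $o(1)$ along a sequence $s\to\infty$, by the co-area formula and $m(S)<\infty$. This proves \eqref{abp}.

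\step4{The constant} For $J>0$, the function $s\mapsto(J^s-1)/s$ is nondecreasing. Taking $J=m(\B_R)/m(S)$ and using $1-\gamma\le1/N$, we deduce from \eqref{abp} that
\[
\frac{\mathsf v^{1-\gamma}R^\ell m(S)^\gamma-(1-\ell)\,\omega_3(S)}{1-\gamma}\le\int_{\partial^*S}h\,dP\le RP(S).
\]
If $\gamma<1$, this excludes $\omega_3(S)=0$; if $\gamma>1$, it excludes $\omega_3(S)=\infty$. So we may assume $0<\omega_3(S)<\infty$ and choose $R$ with $\mathsf v^{1-\gamma}R^\ell m(S)^\gamma=\omega_3(S)$. The left side is then $Q\omega_3(S)$, and we obtain (I) with the constant $Q\mathsf v^{1/Q}$.

By \eqref{mean}, $\omega_3(\B_s)=m(\B_s)$, so every $\B_s$ gives equality. Thus $\I=Q\mathsf v^{1/Q}$. The stated functions are admissible and satisfy (i) and (ii) of Theorem \ref{T1}. Hence they are extremals, and $\I\D$ is optimal.

\step5{Uniqueness} Let $S$ be isoperimetric. Then $h(x,\mathbf n)=R$ a.e.\ on $\partial^*S$. At such a point there are $y_k\in\B_R$ with $X(x,y_k)\to R\mathbf n$, and so $\mathcal E(x,y_k)\to0$. By \eqref{strict}, $\mathbf n$ is parallel to $\nabla d$.

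In the $C^1$ coordinates given by $d$ and the direction of $x$, the function $1_S$ therefore depends on $d$ alone. Hence $\omega_3(S)=m(S)$, and equality in (I) reads $P(S)=Q\mathsf v^{1/Q}m(S)^{1-1/Q}$. As $Q>1$ and $P(S)<\infty$, the number $s=\operatorname{ess\,sup}_Sd$ is finite. Moreover $P(S)\ge P(\B_s)$ and $S\subseteq\B_s$. This forces $S=\B_s$ up to a null set.

By Theorem \ref{T1}, every extremal satisfies $|u|=A(1\pm\lambda d^{p'})_+^{1/(1-\alpha)}$. Since $|u|$ is continuous and $\{|u|>0\}$ is connected, the Sobolev function $u$ has constant sign. \hfill$\square$

\section{Examples and an application}\label{s5}

\subsection{Weights satisfying condition (R)} Derivatives are Euclidean again.

\begin{proposition}\label{P}
Let $h>0$ be smooth, concave and $1$-homogeneous on $E$, and tend to $0$ at $\partial E$. Assume $-\Delta\log h\le\Lambda|\nabla\log h|^2$. Let $0<c<1$ and $a\ge0$ satisfy
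\[
b:=a+2c\ge\Lambda,\qquad \kappa:=b(1-c)-(n-2)c^2-c\Lambda>0,
\]
as is the case for all large $a$. Then $\omega_1=h^a$ and $\omega_2=h^{a+pc}$ satisfy {\rm(R)} with $N=n+(a+nc)^2/\kappa$.
\end{proposition}

\begin{proof}
Here $f=h^c$, so (R1) holds. With $\eta=\log h$ we have $W=(a+nc)\eta$. The formulas for a conformal change of metric give
\[
{\rm Ric}_g-{\rm Hess}_gW=-bD^2\eta-\big((n-2)c^2+2bc\big)\nabla\eta\otimes\nabla\eta+c\big(\Delta\eta+b|\nabla\eta|^2\big)I_n .
\]
Concavity of $h$ means $-D^2\eta\ge\nabla\eta\otimes\nabla\eta$, and the last term is at least $c(b-\Lambda)\nabla\eta\otimes\nabla\eta$. So the whole expression is at least $\kappa\nabla\eta\otimes\nabla\eta$, which is (R2).
\end{proof}

\begin{example}[Monomials]
On $(0,\infty)^k\times\R^{n-k}$ take $h=x_1^{e_1}\cdots x_k^{e_k}$ with $e_i>0$ and $\sum e_i=1$. Then $\Lambda=1/\min e_i$.
\end{example}

\begin{example}[Every proper cone]
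Let $E\ne\R^n$, let $E^*$ be the dual cone, and let $k=\dim E^*$. The function
\[
h(x)=\Big(\int_{E^*}e^{-x\cdot\xi}\,d\mathcal H^k(\xi)\Big)^{-1/k}
\]
is smooth, $1$-homogeneous and log-concave, hence concave. It tends to $0$ at $\partial E$. For the log-concave probability measure proportional to $e^{-x\cdot\xi}$ on $E^*$, we have $k\nabla\log h=\mathbb E\xi$ and $-k\Delta\log h\le\mathbb E|\xi|^2$. Fix $e\in E$, so that $|\xi|\le C\,\xi\cdot e$ on $E^*$. A nonnegative log-concave random variable satisfies $\mathbb EY^2\le2(\mathbb EY)^2$, so $\mathbb E|\xi|^2\le2C^2|e|^2|\mathbb E\xi|^2$. Thus Proposition \ref{P} applies.
\end{example}

\begin{example}[A closed form]
Let $E=\{x_2>0\}\subset\R^2$, $\omega_1=x_2^a$ and $\omega_2=x_2^{a+p/2}$, with $a>0$. Then $Q=2a+4$ and $N=2+2(a+1)^2/a$. This is the weighted Grushin half-plane, whose $CD(0,N)$ property is known, see \cite{PW,RS,BT}. The geodesics from the vertex are the vertical ray and the cycloids $(|x_1|,x_2)=s(2\vartheta-\sin2\vartheta,\,1-\cos2\vartheta)$. Define $\vartheta\in[0,\pi)$ by $|x_1|/x_2=(\vartheta-\sin\vartheta\cos\vartheta)/\sin^2\vartheta$. In the coordinates $(s,\vartheta)$, the area element is $8s\sin\vartheta(\sin\vartheta-\vartheta\cos\vartheta)$, and the $g$-gradient of $d^2/2$ is $\vartheta\partial_\vartheta$. Hence
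\begin{gather*}
d=2\sqrt{x_2}\,\frac\vartheta{\sin\vartheta},\qquad
\Theta=1+(2a+1)\vartheta\cot\vartheta+\frac{\vartheta^2\sin\vartheta}{\sin\vartheta-\vartheta\cos\vartheta},\\
\mathsf v=\frac{4^{-a-1}}{a+2}\int_0^\pi\frac{\sin^{2a+1}\vartheta\,(\sin\vartheta-\vartheta\cos\vartheta)}{\vartheta^{2a+4}}\,d\vartheta .
\end{gather*}
\end{example}

\subsection{A sharp log-Sobolev inequality with different weights} In the limit $\gamma\to1$, condition (C) forces proportional weights \cite[Section 3.2]{BDK}, whereas (R) does not. Assume (R), and let $u\in C_c^\infty(\R^n)$ with $\int_E|u|^p\omega_1=1$. As $\gamma\to1$ in Theorem \ref{T3}, the product of the two integral factors on the left of \eqref{GN} tends to $\exp\big(\frac1Q\int_E|u|^p(\log|u|^p+\Theta-Q)\omega_1\big)$. Also $\D\to\frac1p(ep'/Q)^{1/p'}\Gamma(1+Q/p')^{1/Q}$. We obtain
\[
\int_E|u|^p\big(\log|u|^p+\Theta-Q\big)\omega_1\le\frac Qp\log\Big(\mathcal L\int_E|\nabla u|^p\omega_2\Big),
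\]
where
\[
\mathcal L=\frac pQ\Big(\frac{p-1}e\Big)^{p-1}\Big(\mathsf v\,\Gamma\Big(1+\frac Q{p'}\Big)\Big)^{-p/Q}.
\]
By \eqref{mean}, the normalized functions $e^{-\lambda d^{p'}}$ give equality. Approximating them shows that $\mathcal L$ is sharp.

\begin{thebibliography}{99}
\bibitem{AGK} M. Agueh, N. Ghoussoub, X. Kang, \emph{Geometric inequalities via a general comparison principle for interacting gases}, Geom. Funct. Anal. 14 (2004).
\bibitem{BDK} Z. M. Balogh, S. Don, A. Krist\'aly, \emph{Weighted Gagliardo--Nirenberg inequalities via optimal transport theory and applications}, SIAM J. Math. Anal. (2025); arXiv:2205.09051.
\bibitem{BGK} Z. M. Balogh, C. E. Guti\'errez, A. Krist\'aly, \emph{Sobolev inequalities with jointly concave weights on convex cones}, Proc. Lond. Math. Soc. 122 (2021).
\bibitem{BK} Z. M. Balogh, A. Krist\'aly, \emph{Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature}, Math. Ann. 385 (2023).
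\bibitem{BT} S. Borza, K. Tashiro, \emph{Curvature-dimension condition of sub-Riemannian $\alpha$-Grushin half-spaces}, arXiv:2409.11177.
\bibitem{Br} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023).
\bibitem{BH} M. Bridson, A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{CRS} X. Cabr\'e, X. Ros-Oton, J. Serra, \emph{Sharp isoperimetric inequalities via the ABP method}, J. Eur. Math. Soc. 18 (2016).
\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani, \emph{A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities}, Adv. Math. 182 (2004).
\bibitem{DD} M. del Pino, J. Dolbeault, \emph{Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions}, J. Math. Pures Appl. 81 (2002).
\bibitem{DELM} J. Dolbeault, M. J. Esteban, M. Loss, M. Muratori, \emph{Symmetry for extremal functions in subcritical Caffarelli--Kohn--Nirenberg inequalities}, C. R. Math. 355 (2017).
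\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, \emph{Symmetry and symmetry breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality}, arXiv:2611.38792.
\bibitem{FMP} A. Figalli, F. Maggi, A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010).
\bibitem{Jo} F. Johne, \emph{Sobolev inequalities on manifolds with nonnegative Bakry-\'Emery Ricci curvature}, arXiv:2103.08496.
\bibitem{Lam} N. Lam, \emph{Sharp weighted isoperimetric and Caffarelli--Kohn--Nirenberg inequalities}, Adv. Calc. Var. 14 (2021).
\bibitem{Mg} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge Univ. Press, 2012.
\bibitem{Mz} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.
\bibitem{Ng} V. H. Nguyen, \emph{Sharp weighted Sobolev and Gagliardo--Nirenberg inequalities on half-spaces via mass transport and consequences}, Proc. Lond. Math. Soc. 111 (2015).
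\bibitem{PS} F. Pagliarin, N. Simonov, \emph{From weighted Carlson--Levin inequalities to weighted Gagliardo--Nirenberg inequalities}, arXiv:2608.22986.
\bibitem{PW} J. Pan, G. Wei, \emph{Examples of Ricci limit spaces with non-integer Hausdorff dimension}, Geom. Funct. Anal. 32 (2022).
\bibitem{RS} L. Rizzi, G. Stefani, \emph{Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries}, arXiv:2301.00735.
\bibitem{V1} C. Villani, \emph{Topics in Optimal Transportation}, Amer. Math. Soc., 2003.
\bibitem{V2} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}
\end{document}
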